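# The sharp two-point heat kernel bound on weighted graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Folz, and then Chen, showed that on-diagonal heat kernel bounds at two vertices of a weighted graph imply a Gaussian bound between them, with a small constant in the exponent. Under the same hypotheses we prove a bound that holds for all times and has the exact Davies–Pang exponent. For doubling on-diagonal profiles its prefactor is also optimal: we determine the largest possible off-diagonal value up to a constant factor, at every time and every integer distance. In particular, Folz's theorem holds with Gaussian constant $C_2>0$ if and only if $C_2<\log(1+\sqrt2)+1-\sqrt2=0.467\ldots$. The upper bounds follow from an inequality that needs no regularity or growth hypothesis.

## 1. Introduction

### 1.1 Setting

Let $G$ be a connected, locally finite graph with symmetric edge weights $\mu_{xy}$ and vertex weights $\theta_x>0$. Put $\mu_x=\sum_y\mu_{xy}$. Let $X$ be the minimal random walk with generator
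$$\mathcal Lu(x)=\theta_x^{-1}\sum_y\mu_{xy}(u(y)-u(x)),$$
and let $p_t(x,y)=\mathbb P^x(X_t=y)/\theta_y$. Explosion is allowed. Let $d_\theta$ be an *adapted* metric, meaning that
$$\sum_y\mu_{xy}d_\theta(x,y)^2\le\theta_x\quad\text{for all }x,\qquad d_\theta(x,y)\le1\quad\text{for }x\sim y. \tag{1}$$

Let $\lambda_0\ge0$ be the infimum of the Rayleigh quotient of $-\mathcal L$ over finitely supported functions. Fix any $\lambda\in[0,\lambda_0]$ and put
$$K_t(x,y)=e^{\lambda t}\sqrt{\theta_x\theta_y}\,p_t(x,y).$$
Then $e^{-t\mu_x/\theta_x}\le K_t(x,x)\le1$. Our upper bounds hold for every such $\lambda$. When quoting earlier work, and in the lower bounds, we take $\lambda=0$, so that $K_t(x,x)$ is the return probability.

Fix distinct vertices $x_1,x_2$ and a time $t>0$. Write $d=d_\theta(x_1,x_2)$ and
$$\Lambda(k)=\cosh k-1,\qquad \kappa=\operatorname{arsinh}(d/t),$$
$$\zeta=\zeta(t,d)=\kappa d-t\Lambda(\kappa),\qquad M=1+t\Lambda(\kappa)=1+\sqrt{t^2+d^2}-t\asymp1+\frac{d^2}{t+d}.$$
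We have $\zeta=t\int_0^{d/t}\operatorname{arsinh}v\,dv$ and $M-1=t\int_0^{d/t}v(1+v^2)^{-1/2}dv$. These formulas and the concavity of arsinh on $[0,\infty)$ give
$$M-1\le\zeta\le\frac{d^2}{2t},\qquad\text{and}\qquad \zeta\ge c_*\frac{d^2}t\ \text{ for }t\ge d, \tag{2}$$
where $c_*=\log(1+\sqrt2)+1-\sqrt2$. The last inequality is an equality at $t=d$.

A nondecreasing function $f:(0,\infty)\to(0,\infty)$ is *$(A,\gamma)$-regular*, where $A\ge1$ and $\gamma>1$, if $f(\gamma s)/f(s)\le Af(\gamma s')/f(s')$ for all $s<s'$. The two-point hypothesis is the following.

**(H)** For $i=1,2$, the function $f_i$ is $(A,\gamma)$-regular and $K_s(x_i,x_i)\le1/f_i(s)$ for all $s>0$. The number $\delta\ge1$ satisfies $f_i(s)\le Ae^{\delta s}$ for all $s>0$.

As Chen observed, such a $\delta$ always exists: one can take $\delta=\max\{1,\mu_{x_1}/\theta_{x_1},\mu_{x_2}/\theta_{x_2}\}$.

### 1.2 Previous results

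The two-point problem originates in Grigor'yan's work on manifolds [8]. On graphs, Folz [7, Theorem 1.1] proved a Gaussian bound for $t\ge1\vee d$. He assumed $\inf\theta\ge C_\theta>0$ and $p_s(x_i,x_i)\le 1/f_i(s)$, with regular $f_i(s)\le Ae^{\sqrt s}$.

Chen [4, Theorem 1.1] weakened these assumptions to (H) and proved
$$K_t(x_1,x_2)\le\frac{C_1}{\sqrt{f_1(\alpha' t)f_2(\alpha' t)}}\exp\Big(-C_2\frac{d^2}t\Big),\qquad t\ge d, \tag{3}$$
with $C_1=C_1(A,\gamma)$, $C_2=10^{-7}$ and $\alpha'=\min\{(2\gamma)^{-1},(64\delta)^{-1}\}$. Rose's survey [11, §5] records this as the latest two-point theorem, and I know of no later improvement.

The exponent to aim for is $\zeta$. For the rate-one simple random walk $Y$ on $\mathbb Z$, Pang [10, Theorem 3.5] proved, with absolute constants,
$$q_t(d):=\mathbb P^0(Y_t=d)\asymp(t+d)^{-1/2}e^{-\zeta(t,d)}\qquad(t>0,\ d=1,2,\dots). \tag{4}$$
The universal bound $K_t(x_1,x_2)\le e^{-\zeta}$ is due to Davies [6] and, for adapted metrics, to Bauer, Hua and Yau [2]. It makes no use of on-diagonal decay.

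Keller and Rose [9] combine the exponent $\zeta$ with on-diagonal decay for large times. They assume Sobolev inequalities and volume doubling on large balls, and their correction factor in dimension $n$ is of order $M^{n/2}$. The same factor appears in the recent paper [12].

When the wave equation has finite propagation speed, Sikora [13, Theorem 4] proved a sharp two-point bound. In dimension $n$ its correction factor is $(d^2/t)^{(n-1)/2}$. His result is the model for ours, but finite propagation speed fails on graphs.

### 1.3 New results

**Theorem 1.** *Assume* (H), *and put*
$$\ell=\log(4\delta),\qquad\alpha=e^{-5}\gamma^{-2}\ell^{-3\min(\kappa,\ell)},\qquad C_0=24A^{1+\log_\gamma(1/\alpha)}.$$
*For every $t>0$ and $0<\varepsilon\le\frac12$,*
$$K_t(x_1,x_2)\le\frac{C_0\,e^{-\zeta+8\varepsilon(M-1)}}{\sqrt{M\,f_1(\alpha\varepsilon t)f_2(\alpha\varepsilon t)}}. \tag{5}$$
*In particular, taking $\varepsilon=1/(2M)$,*
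$$K_t(x_1,x_2)\le\frac{e^4C_0\,e^{-\zeta}}{\sqrt{M\,f_1\big(\frac{\alpha t}{2M}\big)f_2\big(\frac{\alpha t}{2M}\big)}}. \tag{6}$$

The numbers $1/\alpha$ and $C_0$ are bounded in terms of $A,\gamma,\delta$, uniformly in $t$ and $d$. Here are two consequences.

**(a) Polynomial decay.** Let $n>0$, and suppose $K_s(x_i,x_i)\le B_is^{-n/2}$ for $s\ge1$, where $B_i\ge1$. Then (H) holds with $f_i(s)=s^{n/2}/B_i$, $A=1$, $\gamma=2$ and $\delta=1\vee\frac n2$. So (6) gives
$$K_t(x_1,x_2)\le C_n\sqrt{B_1B_2}\;t^{-n/2}M^{(n-1)/2}e^{-\zeta}\qquad(t>0). \tag{7}$$
Rose [11, end of §6] asks for a bound with the exponent $\zeta$ under the integrability assumptions of Bella and Schäffner [3]. Applying (7) in place of Chen's theorem to their on-diagonal estimate gives such a bound, for any adapted metric.

**(b) The theorems of Folz and Chen hold with every $C_2\in(0,c_*)$.** Take $8\varepsilon=1-C_2/c_*$ in (5) and use (2). Since $\kappa<1$ for $t\ge d$, we obtain (3) with
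$$\alpha'=c(\gamma,C_2)(\log4\delta)^{-3},\qquad C_1=C(A,\gamma)(\log4\delta)^{3\log_\gamma A}. \tag{8}$$
Applying this to $f_i(\cdot/\delta)$, whose growth parameter is $1$, gives Chen's form of the constants: $C_1=C_1(A,\gamma)$ and $\alpha'=c(\gamma,C_2)/\delta$. Under Folz's assumptions, apply it to $\min(1,C_\theta/e)f_i/\theta_{x_i}$, which satisfies (H) with $\delta=1$.

Theorem 1 follows from an inequality that holds on every graph with an adapted metric. Put
$$\sigma=\min(\kappa,1),\qquad\kappa'=\kappa+\sigma/2.$$

**Theorem 2.** *Let $0<\tau\le t/2$. For $i=1,2$, let $S_i$ be a random variable in $[0,\tau]$ such that $F_i(s):=\mathbb P(S_i\le s)>0$ for all $s>0$. Then*
$$K_t(x_1,x_2)\le\frac{24\,e^{-\zeta-\tau\Lambda(\kappa)}}{\sqrt M}\prod_{i=1}^2\exp\Big(\frac12\int_0^\tau F_i(s)\Lambda\Big(\frac{\kappa'}{F_i(s)}\Big)ds+\frac12\mathbb E\log K_{S_i}(x_i,x_i)\Big).$$

Taking $S_i=0$ and letting $\tau\to0$ gives
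$$K_t(x_1,x_2)\le24M^{-1/2}e^{-\zeta}.$$
This sharpens the universal pointwise bound of [2, 6] when $M$ is large.

The next theorem shows that (6) is optimal for doubling profiles.

**Theorem 3.** *Let $N\ge1$ be an integer. Let $f_1,f_2$ be nondecreasing and equal to $1$ on $(0,1]$, with $f_i(2s)\le2^Nf_i(s)$ for all $s>0$. Let $\mathcal K(t,d)$ be the supremum of $K_t(x_1,x_2)$ over all weighted graphs, adapted metrics and vertices $x_1,x_2$ at distance $d$ such that $K_s(x_i,x_i)\le1/f_i(s)$ for all $s>0$. Then for all $t>0$ and all integers $d\ge1$,*
$$\mathcal K(t,d)\asymp\frac{e^{-\zeta}}{\sqrt{M\,f_1(t/M)f_2(t/M)}},$$
*with constants depending only on $N$.*

Thus the power $(n-1)/2$ in (7) cannot be lowered.

The range of $C_2$ in (b) is also exact. Take $f_i(s)=1\vee s$ and $t=d\to\infty$. Then $\mathcal K(d,d)\asymp d^{-1/2}e^{-c_*d}$, whereas (3) with $C_2=c_*$ would give $O(d^{-1}e^{-c_*d})$. For $t=d$, the graphs constructed in §5 have vertex weights bounded below uniformly, and $\theta_{x_i}\asymp1$. So $C_2=c_*$ fails in Folz's setting too.

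Finally, a power of $\log\delta$ in (8) is unavoidable.

**Theorem 4.** *There is an absolute constant $c>0$ with the following property. For every sufficiently large integer $d$ there are a graph with $\theta\ge1$, an adapted metric, and vertices $x_1,x_2$ at distance $d$ with $\theta_{x_i}=1$, such that:*

- (H) *holds with $f_1$ a constant multiple of $s^8$, $f_2=1$, $A=1$, $\gamma=2$ and $\delta=\exp(e^d)$;*
- *at time $t=d$ we have $K_d(x_1,x_2)\ge c\,d^{-1}(f_1(d)f_2(d))^{-1/2}$.*

Suppose (3) holds for $A=1$, $\gamma=2$, with $C_1,C_2$ independent of $\delta$. These examples give $c/d\le C_1(\alpha')^{-4}e^{-C_2d}$, so $\alpha'\le(\log\delta)^{-C_2/5}$ for large $d$. In the other direction, (8) allows $\alpha'\asymp(\log4\delta)^{-3}$. The correct dependence on $\delta$ is therefore polylogarithmic, although we do not determine the best power. In particular, Folz's theorem is false if its growth condition is simply deleted.

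**Methods.** We use Davies's exponential weights [6]. The factor $M^{-1/2}$ comes from a weighted resolvent estimate in the tradition of Combes–Thomas [5] and Agmon [1], which replaces the wave equation. The iteration over balls used in [4, 7, 8] is replaced by convexity in the slope of the weight. Regularity of $f_i$ then enters only through an approximate Jensen inequality.

## 2. The weighted generator

In §§2–4 we work on a finite set $V\ni x_1,x_2$, with inner product $\langle u,v\rangle=\sum_{x\in V}u(x)\overline{v(x)}\theta_x$. Let $H$ be $-\mathcal L-\lambda$ with Dirichlet conditions outside $V$. It is self-adjoint and nonnegative.

Put $e_x=\theta_x^{-1/2}\mathbf 1_{\{x\}}$. As $V$ increases to $G$, the quantity $\langle e^{-sH}e_x,e_y\rangle$ increases to $K_s(x,y)$. All constants below are independent of $V$.

For $\psi:V\to\mathbb R$, set
$$H_\psi=e^\psi He^{-\psi},\qquad\Gamma_\psi(x)=\theta_x^{-1}\sum_{y\in V}\mu_{xy}\Lambda(\psi(x)-\psi(y)).$$

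**Lemma 5.** *For all $\beta\in\mathbb R$ and $u:V\to\mathbb C$,*
$$\operatorname{Re}\big[(1+i\beta)\langle H_\psi u,u\rangle\big]\ge-(1+\beta^2)\langle\Gamma_\psi u,u\rangle.$$

*Proof.* Write $u=|u|e^{i\phi}$ and $z_{xy}=\psi(x)-\psi(y)+i(\phi(y)-\phi(x))$. Since $z_{yx}=-z_{xy}$, symmetrising the off-diagonal terms gives
$$\langle H_\psi u,u\rangle=\langle H|u|,|u|\rangle-\sum_{x,y\in V}\mu_{xy}|u(x)||u(y)|(\cosh z_{xy}-1).$$
The first term is real and nonnegative. For real $h$ and $\varphi$,
$$\begin{aligned}\operatorname{Re}\big[(1+i\beta)(\cosh(h+i\varphi)-1)\big]&=\cosh h\cos\varphi-\beta\sinh h\sin\varphi-1\\&\le\sqrt{1+(1+\beta^2)\sinh^2h}-1\\&\le(1+\beta^2)\Lambda(h).\end{aligned}$$
The last step uses that $r\mapsto\sqrt{1+r}-1$ is concave and vanishes at $0$. Now apply $2|u(x)||u(y)|\le|u(x)|^2+|u(y)|^2$. ∎

The power series of $\Lambda$ shows that $\Lambda(kr)\le r^2\Lambda(k)$ for $0\le r\le1$. By (1), for each $x\in V$ and $k\ge0$,
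$$|\psi(x)-\psi(y)|\le k\,d_\theta(x,y)\ \text{ for all neighbours }y\in V\text{ of }x\quad\Longrightarrow\quad\Gamma_\psi(x)\le\Lambda(k). \tag{9}$$
If $\psi$ is $k$-Lipschitz, differentiating the squared norm and using Lemma 5 with $\beta=0$ gives Davies's estimate
$$\|e^\psi e^{-sH}v\|\le e^{s\Lambda(k)}\|e^\psi v\|. \tag{10}$$

We also need the identity $(\log\Lambda)'(k)=\coth(k/2)$. It gives
$$\log\frac{\Lambda(\kappa')}{\Lambda(\kappa)}\le\frac\sigma2\coth\frac\sigma2\le\frac12\coth\frac12<\log3,$$
and hence
$$\Lambda(\kappa')\le3\Lambda(\kappa). \tag{11}$$

## 3. The factor $M^{-1/2}$

Write $\rho_i=d_\theta(x_i,\cdot)$.

**Lemma 6.** *For all $s>0$ and $v_1,v_2:V\to\mathbb C$,*
$$|\langle e^{-sH}v_1,v_2\rangle|\le\min\Big\{1,\frac{4e^2}{\sqrt{\pi s\Lambda(\kappa)}}\Big\}\,e^{s\Lambda(\kappa)-\kappa d}\,\|e^{\kappa'\rho_1}v_1\|\,\|e^{\kappa'\rho_2}v_2\|.$$

*Proof.* The bound with $1$ in place of the minimum follows from (10) with $\psi=\kappa\rho_1$, because $-\rho_1\le\rho_2-d$. We prove the other bound in three steps.

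*Step 1: a weight whose slope is reduced near $x_1$ and $x_2$.* Put
$$g(r)=e^{-\sigma\min(r,d-r)}\quad(0\le r\le d),\qquad r(x)=\min(\rho_1(x),d),$$
$$\psi(x)=\int_0^{r(x)}(\kappa-\sigma g(r))\,dr,\qquad w(x)=\tfrac14g(r(x)).$$
The integrand is nonnegative and $\int_0^d\sigma g\le2$. Hence $\kappa r(x)-2\le\psi(x)\le\kappa r(x)$. Since $r(x)\le\rho_1(x)$ and $d-r(x)\le\rho_2(x)$,
$$w^{-1/2}e^\psi\le2e^{\kappa'\rho_1},\qquad w^{-1/2}e^{-\psi}\le2e^{2-\kappa d}e^{\kappa'\rho_2}. \tag{12}$$

Fix $x$ and write $g_x=g(r(x))$. If $y\sim x$, then $|r(x)-r(y)|\le d_\theta(x,y)\le1$. As $\log g$ is $1$-Lipschitz, we have $g\ge g_x/e$ between $r(x)$ and $r(y)$. So (9) applies at $x$ with $k=\kappa-\sigma g_x/e$.

On $(0,\kappa]$ we have $(\log\Lambda)'(k)\ge\max(1,2/k)\ge1/\sigma$. Put $a=\sqrt{\Lambda(\kappa)}$. Then
$$\Gamma_\psi(x)\le a^2e^{-g_x/e}\le a^2\Big(1-\frac{g_x}{e+g_x}\Big)\le a^2(1-w(x)). \tag{13}$$

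*Step 2: a resolvent bound.* Let $\omega=a+ib$ with $b\in\mathbb R$. Then $\omega^2\notin(-\infty,0]$, so we may define $u=e^\psi(H+\omega^2)^{-1}v_1$. It satisfies $(H_\psi+\omega^2)u=e^\psi v_1$. Lemma 5 with $\beta=-b/a$, followed by (13), gives
$$\operatorname{Re}\big[\bar\omega\langle e^\psi v_1,u\rangle\big]\ge a|\omega|^2\|u\|^2-\frac{|\omega|^2}a\langle\Gamma_\psi u,u\rangle\ge a|\omega|^2\|w^{1/2}u\|^2.$$
By Cauchy–Schwarz, $\|w^{1/2}u\|\le(a|\omega|)^{-1}\|w^{-1/2}e^\psi v_1\|$. Consequently
$$|\langle(H+\omega^2)^{-1}v_1,v_2\rangle|\le\frac{\|w^{-1/2}e^\psi v_1\|\,\|w^{-1/2}e^{-\psi}v_2\|}{a|\omega|}. \tag{14}$$

*Step 3: contour integration.* The parabola $z=(a+ib)^2$, $b\in\mathbb R$, surrounds $(-\infty,0]$. Cauchy's formula for $e^{sz}(H+z)^{-1}$ along it reads
$$e^{-sH}=\frac1\pi\int_{\mathbb R}\omega\,e^{s\omega^2}(H+\omega^2)^{-1}\,db.$$
Insert (14) and use
$$\frac1{\pi a}\int_{\mathbb R}e^{s(a^2-b^2)}db=\frac{e^{sa^2}}{a\sqrt{\pi s}}.$$
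The lemma now follows from (12). ∎

## 4. Proofs of the upper bounds

**Lemma 7.** *Let $x\in V$, $\rho=d_\theta(x,\cdot)$ and $k>0$. Let $S$ be a random variable in $[0,\tau]$ whose distribution function $F$ is positive on $(0,\tau]$. Then*
$$\log\|e^{k\rho}e^{-\tau H/2}e_x\|^2\le\int_0^\tau F(s)\Lambda\Big(\frac k{F(s)}\Big)ds+\mathbb E\log K_S(x,x).$$

*Proof.* For $h,s\ge0$, put $\mathcal N(h,s)=\log\|e^{h\rho}e^{-sH/2}e_x\|^2$. This function has the following properties.

1. $\mathcal N(h,0)=0$.
2. $\mathcal N(h,s)\le\mathcal N(h,s')+(s-s')\Lambda(h)$ for $s'\le s$, by (10).
3. $\mathcal N(\cdot,s)$ is convex, by Hölder's inequality.
4. $\mathcal N(0,\cdot)$ is continuous, and $\mathcal N(0,s)\le\log K_s(x,x)$.

Fix an integer $m\ge2$ and let $s_j=j\tau/m$. For $1\le j\le m$, put
$$c_j=F(s_j),\qquad a_j=c_j\,\mathcal N(k/c_j,s_j),\qquad I_j=\frac\tau m\,c_j\Lambda(k/c_j).$$
Then $a_m=\mathcal N(k,\tau)$, and $a_1\le I_1$ by properties 1 and 2.

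For $j\ge2$, the number $k/c_j$ is a convex combination of $k/c_{j-1}$ and $0$, with weight $c_{j-1}/c_j$ on the former. Properties 2 and 3 give
$$a_j\le c_j\,\mathcal N(k/c_j,s_{j-1})+I_j\le a_{j-1}+(c_j-c_{j-1})\,\mathcal N(0,s_{j-1})+I_j.$$
The function $c\mapsto c\Lambda(k/c)$ is decreasing, so $I_j\le\int_{s_{j-1}}^{s_j}F\Lambda(k/F)\,ds$. Summing over $j$,
$$\mathcal N(k,\tau)\le\int_0^\tau F\Lambda(k/F)\,ds+\sum_{j=2}^m(c_j-c_{j-1})\,\mathcal N(0,s_{j-1}).$$
Since $\mathcal N(0,\cdot)$ is continuous and vanishes at $0$, the sum tends to $\mathbb E\,\mathcal N(0,S)$ as $m\to\infty$. Property 4 completes the proof. ∎

**Proof of Theorem 2.** Apply Lemma 6 with $v_i=e^{-\tau H/2}e_{x_i}$ and $s=t-\tau\ge t/2$. The exponent there is $s\Lambda(\kappa)-\kappa d=-\zeta-\tau\Lambda(\kappa)$. The square of the minimum is at most
$$\min\Big\{1,\frac{32e^4/\pi}{M-1}\Big\}\le\frac{1+32e^4/\pi}M<\frac{24^2}M.$$
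Bound the two weighted norms by Lemma 7 with $k=\kappa'$, and let $V$ increase to $G$. ∎

The next lemma is the only place where regularity is used.

**Lemma 8.** *Let $f$ be $(A,\gamma)$-regular and let $\alpha>0$. Let $Z\ge0$ be a bounded random variable with $\mathbb EZ\le\log(1/(\gamma^2\alpha))$. Then for all $\tau>0$,*
$$\mathbb E\log f(\tau e^{-Z})\ge\log f(\alpha\tau)-\log_\gamma(1/\alpha)\log A.$$

*Proof.* Let $J=\lceil Z/\log\gamma\rceil$ and $m=\lceil\mathbb EJ\rceil$. Then $m\le\mathbb EZ/\log\gamma+2\le\log_\gamma(1/\alpha)$.

Put $b_j=\log f(\tau\gamma^{-j})$ and $D_j=b_j-b_{j+1}\ge0$. Regularity says that $D_j\le D_{j'}+\log A$ for $j>j'$. Hence $D=\sup_{j\ge m}D_j$ is finite, and $D_j\ge D-\log A$ for $j<m$. Summing increments, we get
$$b_j\ge b_m+(m-j)D-m\log A\qquad\text{for all }j\ge0.$$
Since $\mathbb EJ\le m$ and $D\ge0$,
$$\mathbb E\log f(\tau e^{-Z})\ge\mathbb Eb_J\ge b_m-m\log A.$$
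Finally, $b_m\ge\log f(\alpha\tau)$. ∎

**Proof of Theorem 1.** Put $\tau=\varepsilon t$ and $L=\Lambda(\kappa')$. For $u\ge0$, define $k(u)>0$ by
$$\Lambda(k(u))=Le^{u/2}.$$
Then $k(u)$ increases continuously from $\kappa'$ to $\infty$. Let $U\ge0$ be a random variable with $\mathbb P(U\ge u)=\kappa'/k(u)$. We apply Theorem 2 with $S_1=S_2=S:=\tau e^{-U}$.

The distribution function of $S$ satisfies $F(\tau e^{-u})=\kappa'/k(u)$. Therefore
$$\int_0^\tau F\Lambda(\kappa'/F)\,ds\le\int_0^\tau L\sqrt{\tau/s}\,ds=2\tau L. \tag{15}$$

Let $u_0=\max\{0,\log(\delta/L)\}$ and $Z=\min(U,u_0)$. We claim that
$$\log K_S(x_i,x_i)\le-\log f_i(\tau e^{-Z})+\log A+\tau L. \tag{16}$$
If $U\le u_0$, this follows from the on-diagonal bound. If $U>u_0$, the left side is at most $0$. The right side is then nonnegative, because $f_i(s)\le Ae^{\delta s}$ and $\delta e^{-u_0}\le L$.

Next we bound $\mathbb EZ$. If $u_0=0$, then $Z=0$. Otherwise $L<\delta$ and $\Lambda(k(u_0))=\sqrt{L\delta}\le\delta$, so
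$$\kappa<\kappa'\le k(u_0)\le\log(2+2\delta)\le\ell.$$
Under the substitution $k=k(u)$ we have $du=2\coth(k/2)\,dk\le(2+4/k)\,dk$. Thus
$$\mathbb EZ=\int_0^{u_0}\frac{\kappa'}{k(u)}\,du\le\kappa'\int_{\kappa'}^\ell\Big(\frac2k+\frac4{k^2}\Big)dk\le4+2\kappa'\log\frac\ell{\kappa'}\le5+3\kappa\log\ell.$$
The last step uses $\kappa'\le3\kappa/2$, $\ell>1$ and $2\kappa'\log(1/\kappa')\le2/e$. In both cases,
$$\mathbb EZ\le5+3\min(\kappa,\ell)\log\ell=\log\frac1{\gamma^2\alpha}.$$

By (15), (16) and Lemma 8, the product in Theorem 2 is at most
$$\frac{A^{1+\log_\gamma(1/\alpha)}e^{3\tau L}}{\sqrt{f_1(\alpha\tau)f_2(\alpha\tau)}}.$$
By (11), $3\tau L-\tau\Lambda(\kappa)\le8\tau\Lambda(\kappa)=8\varepsilon(M-1)$. This proves (5). ∎

## 5. Proof of Theorem 3

The doubling condition gives
$$f_i(s')\le(2s'/s)^Nf_i(s)\qquad(s'\ge s). \tag{17}$$
Each $f_i$ is $(2^N,2)$-regular and satisfies $f_i(s)\le2^Ne^{Ns}$. So the upper bound follows from (6) and (17).

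For the lower bound, fix $t>0$ and an integer $d\ge1$. In this section $c$ and $C$ are positive constants depending only on $N$. Put
$$\tau=t/M,\qquad T=\max(\tau,1),\qquad\nu=\sqrt T/\tau.$$
The orders of magnitude of these quantities are as follows.

| range | $M$ | $T$ | $\nu$ |
|---|---|---|---|
| $t\le d$ | $d$ | $1$ | $d/t$ |
| $d\le t\le d^2$ | $d^2/t$ | $t^2/d^2$ | $d/t$ |
| $t\ge d^2$ | $1$ | $t$ | $t^{-1/2}$ |

In every range, $T/(t+d)\asymp1/M$.

**Step 1: an auxiliary graph.** Put $z_1=0$, $z_2=d$, $B=N+2^NN^2$, and
$$W(k)=\sum_{i=1}^2\Big(\frac B{T+(k-z_i)^2}+\nu\mathbf 1_{\{k=z_i\}}\Big),\qquad k\in\mathbb Z.$$
Since $T\ge1$ and $\nu\ge T^{-1/2}$, we have $\sum_kW(k)\le C\nu$. The graph has three parts.

- Start with $\mathbb Z$, with vertex weights $1$ and edge weights $1/2$.
- Join a new vertex $o_i$ of weight $\sqrt T$ to $z_i$ by an edge of weight $\nu$. The walk leaves $o_i$ at rate $1/\tau$.
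- At each $k\in\mathbb Z$ attach a ray $k=(k,0),(k,1),(k,2),\dots$. Give $(k,j)$ weight $4^j$, and give the edge from $(k,j)$ to $(k,j+1)$ weight $4^{j+1}W(k)$. Along the ray the walk moves outwards at rate $4W(k)$ and inwards at rate $W(k)$.

All jump rates are bounded. Write $K^\circ$ for the kernel $K$ of this graph.

**Step 2: return probabilities.** We show that
$$K^\circ_s(o_i,o_i)\le\Big(1+\frac s{2NT}\Big)^{-N}. \tag{18}$$
Fix $i$. Put $y=y(s,k)=s+2NT+(k-z_i)^2$ and $h=y^N$, so that $\partial_sh=Nh/y$. Regarding $k$ as a real variable, we have $\partial_k^2h\le4N^2y^{N-1}$, and $y$ at most doubles when $k$ changes by at most $1$. Hence
$$\partial_sh(s,k)+\tfrac12\big(h(s,k+1)+h(s,k-1)\big)-h(s,k)\le Bh/y.$$

Define $\Phi(s,(k,j))=2^{-j}h(s,k)$ for $j\ge0$, and $\Phi(s,o_l)=2h(s,z_l)$ for $l=1,2$. Then $(\partial_s+\mathcal L)\Phi$ is at most

- $(N/y-W(k))\,\Phi$ at $(k,j)$ with $j\ge1$;
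- $(B/y-2W(k)+\nu\mathbf 1_{\{0,d\}}(k))\,h$ at $k\in\mathbb Z$;
- $(2N/y-1/\tau)\,h$ at $o_l$, with $y$ and $h$ evaluated at $z_l$.

All three are nonpositive, the last because $y\ge2NT\ge2N\tau$. So $\Phi(s,X_s)$ is a nonnegative local supermartingale, and hence a supermartingale. It follows that $\mathbb P^{o_i}(X_s=o_i)\,\Phi(s,o_i)\le\Phi(0,o_i)$, which is (18).

**Step 3: crossing probability.** We show that
$$K^\circ_t(o_1,o_2)\ge cM^{-1/2}e^{-\zeta}. \tag{19}$$
Let $s\in[t-\tau/2,t]\subset[t/2,t]$. On this interval $-\partial_s\zeta(s,d)=\sqrt{1+d^2/s^2}-1\le4\Lambda(\kappa)$. Since $\tau\Lambda(\kappa)\le1$, we get $\zeta(s,d)\le\zeta(t,d)+2$. By (4),
$$q_s(d)\ge c(t+d)^{-1/2}e^{-\zeta}. \tag{20}$$

Let $l_s(k)$ be the expected time spent at $k$ by the bridge of $Y$ from $0$ to $d$ of duration $s$. With $m=|k|+|d-k|$,
$$q_s(d)\,l_s(k)=\int_0^sq_r(k)q_{s-r}(d-k)\,dr=2\sum_{j\ge0}q_s(m+2j+1). \tag{21}$$
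To check the second equality, use the resolvent formula $\int_0^\infty e^{-s\Lambda(\xi)}q_s(k)\,ds=e^{-\xi|k|}/\sinh\xi$ for $\xi>0$. It shows that both sides have Laplace transform $e^{-\xi m}/\sinh^2\xi$.

The right side of (21) is at most $1$, by symmetry of $q_s$. Moreover, $m-d$ is an even nonnegative integer which vanishes for $0\le k\le d$. So $l_s$ takes its maximum at each of these $d+1$ points. Since $\sum_kl_s(k)=s$,
$$\max_kl_s(k)\le\min\Big\{\frac s{d+1},\frac1{q_s(d)}\Big\}\le\frac C\nu.$$
For the last inequality we use the table. When $t\le d^2$, the first entry of the minimum suffices. When $t\ge d^2$, we use the second entry, together with (20) and $\zeta\le1/2$.

Let $Q(s)$ be the probability that $X$, started at $0$, stays in $\mathbb Z$ up to time $s$ and is then at $d$. The rate of leaving $\mathbb Z$ at $k$ is at most $5W(k)$. The Feynman–Kac formula and Jensen's inequality for the bridge give
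$$Q(s)\ge q_s(d)\exp\Big(-5\sum_kW(k)l_s(k)\Big)\ge c\,q_s(d).$$

Now consider paths that leave $o_1$ at time $s_1$, remain in $\mathbb Z$ until they jump to $o_2$ at time $t-s_2$, and then stay there. As $\theta_{o_1}=\theta_{o_2}$,
$$K_t^\circ(o_1,o_2)\ge\int_0^{\tau/4}\!\!\int_0^{\tau/4}\frac\nu\tau\,e^{-(s_1+s_2)/\tau}Q(t-s_1-s_2)\,ds_1ds_2\ge c\sqrt{\frac T{t+d}}\,e^{-\zeta}.$$
This proves (19).

**Step 4: splitting the vertices $o_i$.** Put $a_i=\frac12(4N)^{-N}/f_i(\tau)\in(0,1)$. Since $f_i(T)=f_i(\tau)$, (17) and (18) give
$$a_iK^\circ_s(o_i,o_i)\le\frac1{2f_i(s)}\qquad(s>0). \tag{22}$$

Replace $o_i$ by two vertices $x_i,x_i'$ of weights $a_i\sqrt T$ and $(1-a_i)\sqrt T$. Join them to $z_i$ by edges of weights $a_i\nu$ and $(1-a_i)\nu$. Join them to each other by an edge of weight $Ra_i(1-a_i)\sqrt T$, where $R$ will be chosen below.

The functions that are constant on each pair $\{x_i,x_i'\}$ form an invariant subspace of the new generator. This subspace is isometric to the old $\ell^2$ space, and the generator acts on it as before. Its orthogonal complement is spanned by mean-zero functions supported on one pair. These are eigenfunctions with eigenvalue $-(R+1/\tau)$. Therefore
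$$K_s(x_i,x_i)=a_iK_s^\circ(o_i,o_i)+(1-a_i)e^{-(R+1/\tau)s},\qquad K_t(x_1,x_2)=\sqrt{a_1a_2}\,K_t^\circ(o_1,o_2).$$

Choose $R$ so large that $e^{-Rs}\le1/(2f_i(s))$ for all $s\ge1$. By (22), $K_s(x_i,x_i)\le1/f_i(s)$ for $s\ge1$. The same bound is trivial for $s\le1$. By (19),
$$K_t(x_1,x_2)\ge\frac{c\,e^{-\zeta}}{\sqrt{M\,f_1(\tau)f_2(\tau)}}.$$

**Step 5: the metric.** Give the edges of $\mathbb Z$ length $1-\eta$ and all other edges length $\eta d/2$. Let $d_\theta$ be the resulting path metric. Then $d_\theta(x_1,x_2)=d$. If $D$ bounds the total jump rates, then
$$\theta_x^{-1}\sum_y\mu_{xy}d_\theta(x,y)^2\le(1-\eta)^2+D\eta^2d^2/4.$$
So (1) holds for small $\eta>0$. ∎

## 6. Proof of Theorem 4

In this section $c$ and $C$ are absolute positive constants, and $d\ge4$. We first construct a walk with killing, and then replace the killing by rays.

**A killed walk.** Take the path $\{0,\dots,d\}$ with vertex weights $1$. All edges have weight $1/4$, except that $\mu_{d-1,d}=1/d$. Kill the walk at $j$ at rate $R_j$, where
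$$R_j=4^{2^{d-j}}\quad(j<d),\qquad R_d=1/d.$$
Let $-H_0$ be its generator, and put $b_k=\prod_{j<k}(4R_j)^{-1}$.

The Laplacian of the path lies between $0$ and $I$. By the min–max principle, the eigenvalues of $H_0$ can be labelled so that $E_k\in[R_k,R_k+1]$ for $0\le k\le d$. Let $\phi_k$ be corresponding orthonormal eigenvectors, and set $\phi_k(-1)=0$.

For $j<k$ we have $R_j\ge16$ and $R_k\le\sqrt{R_j}$. The eigenvalue equation at $j$ gives
$$(R_j-\sqrt{R_j}-1)|\phi_k(j)|\le\tfrac14\big(|\phi_k(j-1)|+|\phi_k(j+1)|\big).$$
By induction on $j$,
$$|\phi_k(j)|\le\frac{|\phi_k(j+1)|}{4R_j(1-2R_j^{-1/2})}\le|\phi_k(j+1)|\qquad(0\le j<k).$$
The product $\prod_{j<d}(1-2R_j^{-1/2})$ is bounded below by an absolute positive constant. Hence $|\phi_k(0)|\le Cb_k$.

For $k<d$ we also have $b_k/b_d=4^{d-k}\prod_{j=k}^{d-1}R_j\le R_k^3$. Using $e^{-u}\le Cu^{-8}$, we obtain
$$e^{-sH_0}(0,0)\le Cs^{-8}\sum_{k=0}^db_k^2R_k^{-8}\le Cs^{-8}b_d^2\Big(d^8+\sum_{k<d}R_k^{-2}\Big)\le C'b_d^2(d/s)^8, \tag{23}$$
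where $C'\ge1$ is absolute.

For a lower bound, start the walk at $0$. Its first $d$ transitions are steps to the right with probability at least
$$\prod_{j<d}\frac{\mu_{j,j+1}}{R_j+1}\ge\frac{c\,b_d}d.$$
Given this event, their total duration has mean at most $\sum_{j<d}R_j^{-1}<1$. So it is at most $d$ with probability at least $1/2$. The walk then stays at the vertex $d$ for a further time $d$ with probability $e^{-2}$. Thus
$$e^{-dH_0}(0,d)\ge c\,b_d/d. \tag{24}$$

**Removing the killing.** Let $0<\eta\le1/d$. In place of the killing at $j$, attach a ray $j=(j,0),(j,1),\dots$ with weights
$$\theta_{(j,m)}=R_j\eta^{-m}\quad(m\ge1),\qquad\mu_{(j,m),(j,m+1)}=R_j\eta^{-m}\quad(m\ge0).$$
The walk enters the ray at rate $R_j$. On the ray it moves outwards at rate $1$ and inwards at rate $\eta$. All vertex weights are at least $1$. Give the path edges length $1$ and the ray edges length $(2R_0)^{-1/2}$. The resulting path metric is adapted, and $x_1=0$, $x_2=d$ are at distance $d$.

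Let $H_\eta$ be the matrix of $-\mathcal L$ in the orthonormal basis $(e_x)$. Its entries on ray edges are $-\sqrt{R_j\eta}$ or $-\sqrt\eta$, and its diagonal entries at the new vertices are $1+\eta$. So, as $\eta\to0$, $H_\eta$ converges in norm to $H_*:=H_0\oplus I$, and $H_*\ge1/d$. For small $\eta$, Duhamel's formula gives
$$\|e^{-sH_\eta}-e^{-sH_*}\|\le s\,e^{-s/(2d)}\|H_\eta-H_*\|\qquad(s>0).$$

Choose $\eta$ small enough, depending on $d$. Then (23) and (24) yield
$$K_s(x_1,x_1)\le2C'b_d^2(d/s)^8=:\frac1{f_1(s)}\quad(s>0),\qquad K_d(x_1,x_2)\ge\frac c{d\sqrt{f_1(d)}}.$$
Take $f_2=1$. Both functions are $(1,2)$-regular. Since $b_d^{-1}\le R_0^3$, we have $f_1(s)\le(R_0s)^8\le e^{8R_0s}$. Finally, $8R_0\le\exp(e^d)$ for large $d$. ∎
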